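# Phonon Random Walks in Disordered Networks: Heat Follows the Quantum Walk at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong, Thiel and Barkai obtained a quantum wave function from the thermal momenta of a translation-invariant spring chain and their Hilbert transform. They observed numerically that its modulus square describes the spreading of energy. We prove this relation for harmonic networks in any dimension and with any stationary disorder. At all times, the earth mover's distance between the two densities is at most a mean phonon wavelength. For unpinned chains, where this length diverges, the distance is $O(\log t)$, and this order is sharp. We also show that frequency-resolved energy spreading has a scaling limit exactly when the tight-binding walk with the same disorder has one. Quantum diffusion theorems thereby yield the heat equation from Newton's equations.

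## I. Introduction

Feynman asked whether a classical device can simulate a quantum system [1]. Xiong, Thiel and Barkai (XTB) answered with a chain of springs in thermal equilibrium [2]. The correlations of its momenta and of their Hilbert transforms are the real and imaginary parts of a quantum-walk wave function $\psi$. Their simulations also indicated that $|\psi|^2$ gives the energy spreading density at long times, a picture they called phonon random walks. Their analysis rests on Fourier modes, and they left disorder, spin and magnetic fields for later. Our aim is to make the phonon random walk a theorem that needs no translation invariance.

The first half of this picture is by now well understood. General quantum amplitudes can be encoded in oscillator coordinates [3,4]. The energies of masses and springs are also known to be the probabilities of a different walk, which has an extra vertex on every spring [5,6].

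Less is known about the second half. Energy correlations of clean chains can be computed explicitly [7,8]. Wigner-function methods relate the energy density to a complex field in the ballistic limit of clean crystals [9] and in the kinetic limit of weakly disordered ones [10]. The square root of the dynamical matrix also underlies the Wigner theory of heat conduction [11]. We know of no comparison that covers strong disorder and unbounded times.

Sections II and III define the walk and the device. Section IV gives the basic inequality, which holds for each sample and each trajectory. Section V contains the results:

- a bound on the distance between the two densities, uniform in time (Theorem 1);
- its sharp form for chains (Theorem 2);
- the equivalence of heat spreading with tight-binding dynamics (Theorem 3);
- a comparison of random-mass crystals with the Anderson model (Theorem 4).

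Section VI concludes, and the longer proofs are in the appendices.

## II. Theory

We work on $\mathbb Z^d$ with $n$ components per cell, in a stationary random environment with expectation $\mathbb E$. Periodic and quasiperiodic media are included by averaging over their shifts. An operator is *covariant* if translating it has the same effect as translating the environment. All norm bounds are uniform in the environment.

For a bounded covariant $A$ with blocks $A_{xy}$, define the trace per site and the displacement profile by

$$
\tau(A)=\frac1n\,\mathbb E\operatorname{tr}A_{00},\qquad 
\rho[A](m)=\frac1n\,\mathbb E\|A_{m0}\|_{\rm HS}^2 .
$$

We use the same definitions for rectangular blocks, and write $\|A\|_2^2=\tau(A^*A)$. Stationarity gives $\tau(AA')=\tau(A'A)$ and $\rho[A^*](m)=\rho[A](-m)$. The quantum walk with Hamiltonian $H$ has the density $\rho[e^{-iHt}]$.

Let $X$ be the position operator and $A_k=e^{-ik\cdot X}Ae^{ik\cdot X}$. Then

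$$
\widehat\rho[A](k):=\sum_m e^{-ik\cdot m}\rho[A](m)=\tau(A^*A_k),\qquad
\sum_m(1-\cos k\cdot m)\rho[A](m)=\tfrac12\|A_k-A\|_2^2 . \tag{1}
$$

For self-adjoint $H$, left multiplication by $H$ and right multiplication by $H_k$ are commuting self-adjoint maps in the scalar product $\tau(A^*A')$. As in the theory of the Kubo formula [12], their joint spectral measure $\sigma_k\ge0$ satisfies

$$
\tau\big(F_1(H)F_2(H_k)\big)=\int F_1(\varepsilon)F_2(\varepsilon')\,d\sigma_k(\varepsilon,\varepsilon'). \tag{2}
$$

In particular, if $H$ has finite range and $F$ is Lipschitz,

$$
\|F(H_k)-F(H)\|_2\le {\rm Lip}(F)\,\|H_k-H\|_2\le C\,{\rm Lip}(F)\,|k| . \tag{3}
$$

We write $\rho(f)=\sum_m f(m)\rho(m)$. The earth mover's distance $W_1(\rho,\rho')$ is the supremum of $|\rho(f)-\rho'(f)|$ over bounded 1-Lipschitz $f$. It is the least mean distance over which probability must be moved to turn $\rho$ into $\rho'$.

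## III. Construction of the wave function

### A. The device

Each cell contains $n$ coordinates and finitely many springs. Let $q$ and $p$ be the mass-weighted displacements and momenta. Let $s=Bq$ be the stretches, weighted by the square roots of the stiffnesses. The energy of cell $x$ is

$$
E_x=\tfrac12|p_x|^2+\tfrac12|s_x|^2 .
$$

We assume that $B$ is real, covariant, bounded and of finite range, with no kernel in $\ell^2$. This allows random masses, random springs and pinning of any strength. Put

$$
K=B^TB,\qquad \Omega=\sqrt K,\qquad B=U\Omega,\qquad U^TU=1 .
$$

The phonon density of states $g$ is defined by $\int F\,dg=\tau(F(\Omega))$. It has no atom at zero.

We need one velocity,

$$
v=\sup\{\|fB-Bf\|:\ f\ \text{bounded and 1-Lipschitz}\},
$$

where $f$ acts by multiplication and the supremum also runs over environments. It is finite because $B$ has finite range. For the chain of XTB, $s_x=q_{x+1}-q_x$ and $v=1$ is the speed of sound.

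### B. Hilbert transform

With $w=U^Ts$, Newton's equations read $\dot p=-\Omega w$ and $\dot w=\Omega p$. The Hilbert transform in time sends $\cos\omega t$ to $\sin\omega t$ and $\sin\omega t$ to $-\cos\omega t$, so it sends $p$ to $w$. The analytic signal $Z=p-iw$ therefore obeys

$$
Z(t)=\psi(t)Z(0),\qquad \psi(t)=e^{-i\Omega t}.
$$

Set $k_BT=1$. In the Gibbs state, $p(0)$ and $w(0)$ are independent unit white noises and $s=Uw$. Hence $\langle Z_x(t)p_y(0)^T\rangle=\psi_{xy}(t)$. This is the construction of XTB, written without Fourier modes.

## IV. The physical meaning of the wave function in classical mechanics

The energy $E_x$ contains $|(Uw)_x|^2$, whereas $|Z_x|^2$ contains $|w_x|^2$. The whole question is how far the nonlocal isometry $U$ moves weight.

**Lemma.** *Let $f$ be real, bounded and $L$-Lipschitz, and let $Y=U^TfU-f$. For every $a>0$,*

$$
\pm Y\le \gamma\,(\Omega+a)^{-1},\qquad \gamma=vL+a\,{\rm osc}f , \tag{4}
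$$

*where ${\rm osc}f=\sup f-\inf f$.*

*Proof.* Put $J=U^T(fB-Bf)=U^TfU\Omega-\Omega f$, so that $\|J\|\le vL$. Adding the transpose gives

$$
\Omega Y+Y\Omega=J+J^T .
$$

Adding a constant to $f$ does not change $Y$, so $\|Y\|\le{\rm osc}f$. Thus $J'=(\Omega+a)Y+Y(\Omega+a)$ has norm at most $2\gamma$. This Lyapunov equation has the unique solution

$$
Y=\int_0^\infty e^{-u(\Omega+a)}J'e^{-u(\Omega+a)}\,du .
$$

Inserting $\pm J'\le2\gamma$ gives (4). ∎

Equations of this type are standard in the perturbation theory of polar factors [13]. Here the useful point is that the bound is a function of $\Omega$, and so is conserved by the motion.

For any trajectory of finite energy and any bounded 1-Lipschitz $f$, letting $a\to0$ gives

$$
\Big|\sum_x f(x)\big(E_x(t)-\tfrac12|Z_x(t)|^2\big)\Big|
=\tfrac12|\langle w,Yw\rangle|\le \tfrac v2\,\langle Z(0),\Omega^{-1}Z(0)\rangle .
$$

The right side is $v$ times the total action of the normal modes. For example, take $n=1$ and give mass $y$ a unit kick. The normalized energy profile then stays within $W_1$ distance $v(\Omega^{-1})_{yy}$ of $|\psi_{xy}(t)|^2$ forever. No average over disorder is involved.

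## V. Energy and heat spreading densities

### A. General networks

Following XTB, we describe heat spreading by the equilibrium correlation of energy fluctuations. We label energy by cells and do not treat their spatially binned variant.

To resolve frequencies, pass the motion through a real bounded filter $h(\omega)$. This replaces $(p,w)$ by $(h(\Omega)p,h(\Omega)w)$, with cell energies $E^h_x$. Define

$$
\rho_E^h(m,t)=\frac1n\,\mathbb E\langle\Delta E^h_m(t)\,\Delta E_0(0)\rangle,\qquad 
\rho_\psi^h(\cdot,t)=\rho[h(\Omega)\psi(t)] .
$$

We omit the superscript when $h=1$.

Put $\mathsf C=h(\Omega)\cos\Omega t$ and $\mathsf S=h(\Omega)\sin\Omega t$. The covariance of the filtered $(p,s)$ at time $t$ with $(p,s)$ at time zero is

$$
\begin{pmatrix}\mathsf C&-\mathsf SU^T\\ U\mathsf S&U\mathsf CU^T\end{pmatrix}. \tag{5}
$$

Wick's theorem gives

$$
\rho_E^h=\tfrac12\big(\rho[\mathsf C]+\rho[\mathsf SU^T]+\rho[U\mathsf S]+\rho[U\mathsf CU^T]\big),\qquad 
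\rho^h_\psi=\rho[\mathsf C]+\rho[\mathsf S]. \tag{6}
$$

Both densities are nonnegative and have mass $\int h^2dg$.

**Theorem 1.** *For every network, every time $t$, every bounded $L$-Lipschitz $f$ and every $a>0$,*

$$
|\rho_E^h(f)-\rho_\psi^h(f)|\le (vL+a\,{\rm osc}f)\int\frac{h(\omega)^2}{\omega+a}\,dg(\omega). \tag{7}
$$

*In particular,*

$$
\boxed{\ \sup_t W_1\big(\rho_E(\cdot,t),\rho_\psi(\cdot,t)\big)\le\int\frac v\omega\,dg(\omega).\ } \tag{8}
$$

*Proof.* Let $Q=(\Omega+a)^{-1}$. Applying the Lemma to the columns of a covariant $A$ gives

$$
|\rho[UA](f)-\rho[A](f)|\le\gamma\,\tau(A^*QA).
$$

Taking adjoints and reflecting $f$ gives

$$
|\rho[AU^T](f)-\rho[A](f)|\le\gamma\,\tau(AQA^*).
$$

Now remove the four factors $U$ and $U^T$ in (6), one at a time. The two attached to $\mathsf S$ each cost $\gamma\tau(\mathsf S^2Q)$. The two attached to $\mathsf C$ each cost $\gamma\tau(\mathsf C^2Q)$, by cyclicity and $U^TU=1$. With the prefactor $\frac12$, the total is

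$$
\gamma\,\tau\big((\mathsf C^2+\mathsf S^2)Q\big)=\gamma\,\tau\big(h(\Omega)^2Q\big).
$$

This is (7). Letting $a\to0$ gives (8). ∎

The right side of (8) is a mean reduced wavelength. It is finite whenever the pinning is bounded away from zero.

It is also finite for unpinned nearest-neighbor scalar lattices in $d\ge2$ whose masses and stiffnesses are bounded above and away from zero. Indeed, cutting such a lattice into cubes of side $l$ lowers all frequencies. Each cube then has one zero mode, and its other frequencies exceed $c/l$. Hence

$$
g([0,\omega])\le C\omega^d. \tag{9}
$$

Even when the integral in (8) diverges, we can apply (7) to $f(m/\ell)$ with $a=1/\ell$. The error is at most

$$
(vL+{\rm osc}f)\int \frac{dg(\omega)}{1+\ell\omega},
$$

which tends to zero as $\ell\to\infty$, uniformly in $t$. So in every network the two densities have the same scaling limits, whether ballistic, diffusive or anomalous.

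Theorem 1 also lets one read a general walk from energy correlations alone. Let $H$ be any covariant finite-range Hamiltonian, possibly with spin and complex hoppings. Let $\widetilde H$ be its real form, which is equivalent to $H\oplus H^T$ by a unitary acting within cells. As in [4,6], square the Hamiltonian and take $K=(c+\widetilde H)^2$ with $c$ large.

Each off-diagonal entry of $K$ is produced by a two-body spring with stretch $|K_{ij}|^{1/2}(q_i+{\rm sgn}(K_{ij})q_j)$, where a plus sign requires a lever. The remaining diagonal is a positive pinning, which does not contribute to $v$. Thus $v=O(\sqrt c)$ and $\Omega\ge c-\|H\|$. By (8), $\rho_E$ equals the even part of $\rho[e^{-iHt}]$ up to $O(c^{-1/2})$ in $W_1$, at all times. For real $H$ that density is already even.

### B. Chains: the bound is sharp

**Theorem 2.** *Consider an unpinned nearest-neighbor chain whose masses and stiffnesses are bounded above and away from zero. Then, for $t\ge0$,*

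$$
W_1(\rho_E,\rho_\psi)\le C\log(2+t).
$$

*For unit masses and stiffnesses,*

$$
\liminf_{t\to\infty}\frac{W_1(\rho_E,\rho_\psi)}{\log t}\ge\frac1{3\pi^2},\qquad 
\lim_{t\to\infty}\sum_m|\rho_E(m,t)-\rho_\psi(m,t)|=\frac1\pi .
$$

The proof is in Appendix A. The first limit shows that the logarithmic infrared divergence in (8) is real. It arises because $\psi$ has an algebraic tail outside the sound cone and the energy does not. The second limit shows that the agreement observed by XTB does not hold site by site, even in their own chain.

### C. Tight-binding walks and a change of clock

The Hamiltonian $\Omega$ has long-range hopping, while most results on quantum transport concern local Hamiltonians. For unit masses and random pinning, $K$ itself is the Anderson model. We now show that $K$ can replace $\Omega$.

Take a sequence of networks, possibly constant, with bounded range and bounded $\|B\|$. Take scales $\ell_j,t_j\to\infty$. The symbol $\Rightarrow$ denotes weak convergence of profiles in the variable $m/\ell_j$.

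Let $\nu$ be a finite measure on an open interval $I\subset(0,\infty)$. Let $\mu_{\omega,u}$ be probability laws on $\mathbb R^d$ that are measurable in $\omega$ and weakly continuous in $u\ge0$, with $\mu_{\omega,0}=\delta_0$.

**Theorem 3.** *The following statements are equivalent.*

*(i) For all real $h\in C_c^\infty(I)$ and $u\ge0$,*

$$
\rho[h(\Omega)e^{-iut_jK}]\Rightarrow\int h(\omega)^2\,\mu_{\omega,u}\,d\nu(\omega).
$$

*(ii) For all real $h\in C_c^\infty(I)$ and $u\ge0$,*

$$
\rho_E^h(\cdot,ut_j)\Rightarrow\int h(\omega)^2\,\mu_{\omega,\,u/2\omega}\,d\nu(\omega).
$$

The proof is in Appendix B. Heat at frequency $\omega$ thus performs the tight-binding walk at energy $\omega^2$, with time divided by $2\omega$. No relation between $\ell_j$ and $t_j$ is assumed.

### D. The heat equation

Let $\mathcal N_D$ be the centered Gaussian law with covariance $2D$ times the identity.

**Weak disorder.** On $\mathbb Z^3$ take $H=-\frac12\Delta+\lambda V$, where the $V_x$ are independent, identically distributed, bounded and symmetric, with variance one. Let $\Theta(e)$ be the density of states of $e(k)=\sum_i(1-\cos k_i)$, and put

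$$
D_e=\frac{\langle\sin^2k_1\rangle_e}{2\pi\Theta(e)},
$$

where $\langle\cdot\rangle_e$ is the average over the energy shell. Fix $0<\kappa<1/9800$, and use the length scale $\lambda^{-2-\kappa/2}$ and the time $u\lambda^{-2-\kappa}$.

Erdős, Salmhofer and Yau [14] proved the following as $\lambda\to0$. The mean position density of any fixed initial state converges to the mixture of the laws $\mathcal N_{uD_e}$, weighted by the kinetic-energy distribution of that state.

The crystal with unit masses, stiffness $\frac12$ and pinning $\omega_0^2+\lambda V_x$, where $\omega_0>0$, has $K=H+\omega_0^2$. As $\lambda\to0$, $h(\Omega)$ converges in norm to its clean value, so their theorem gives (i). Choosing $h=1$ on the spectrum, Theorem 3 yields

$$
\rho_E(\cdot,u\lambda^{-2-\kappa})\Rightarrow\int_0^6\Theta(e)\,\mathcal N_{uD_e/(2\sqrt{\omega_0^2+e})}\,de . \tag{10}
$$

Each frequency obeys a heat equation. The dynamics is Newtonian, without noise, and the times are beyond the kinetic scale $\lambda^{-2}$ reached for random masses in [10].

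**Fixed disorder.** A recent preprint by Gao [15] treats $H=-\Delta-6+V$ on $\mathbb Z^3$, with independent $V_x$ uniform on $[-\lambda,\lambda]$. Its author describes the proof as awaiting independent verification, so our uses of it are conditional.

Its Theorem 1 provides constants $e_2,\lambda_0>0$ and, for each fixed $0<\lambda<\lambda_0$, a positive continuous function $D$ on $I_0=(-6+e_2/2,-6+e_2)$. It states that for $F\in C_c^\infty(I_0)$, the profile $\rho[F(H)e^{-iHt}]$ on the scale $\sqrt t$ converges to $\int|F|^2\mathcal N_{D(\varepsilon)}\varrho(\varepsilon)\,d\varepsilon$. Here $\varrho$ is the density of states.

Take unit masses, unit stiffnesses and pinning $\omega_0^2+V_x$ with $\omega_0^2>\lambda$. Granting that theorem, Theorem 3 gives, on the scale $\sqrt t$ as $t\to\infty$,

$$
\rho_E^h(\cdot,t)\Rightarrow\int h(\omega)^2\,\mathcal N_{D(\omega^2-\omega_0^2-6)/2\omega}\,dg(\omega) \tag{11}
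$$

for smooth filters supported in the corresponding band. This is normal heat spreading in a Hamiltonian crystal with the disorder held fixed.

### E. Random masses

Now let $K=M^{-1/2}AM^{-1/2}$, where $A$ is the stiffness matrix and the diagonal mass matrix satisfies $0<M_-\le M\le M_+$. It is well known that a mode of frequency $\omega$ is a zero-energy state of the Anderson Hamiltonian $H_\omega=A-\omega^2M$ (see, e.g., [16]). Since $H_\omega$ depends on the frequency, this does not identify the two time evolutions. They can nevertheless be compared. Define

$$
\Gamma(\omega,y,k)=y\sum_m(1-\cos k\cdot m)\,\rho[(H_\omega-iy)^{-1}](m),\qquad \bar M=\sqrt{M_-M_+}.
$$

**Theorem 4.** *Fix a real $h\in C_c^\infty(0,\infty)$. For all $k$ and $0<\zeta\le1$,*

$$
\int_0^\infty\!2\zeta e^{-2\zeta t}\sum_m(1-\cos k\cdot m)\rho_E^h(m,t)\,dt
=\vartheta\,\frac{2\bar M}{\pi}\int\omega h(\omega)^2\,\Gamma(\omega,2\bar M\omega\zeta,k)\,d\omega+O(|k|+\sqrt\zeta), \tag{12}
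$$

*where $\vartheta=\vartheta(k,\zeta)$ lies in $[M_-/M_+,\,M_+/M_-]$.*

The proof is in Appendix C. The factor $\vartheta$ does not deteriorate with time, and it tends to one at weak mass contrast.

As an application, take the unpinned cubic crystal with unit stiffnesses and independent masses uniform on $[1-\beta,1+\beta]$. Then $H_\omega$ is Gao's Hamiltonian with $\lambda=\beta\omega^2$, taken at energy $\omega^2-6$. Suppose $0<\beta<\min(1,\lambda_0/e_2)$, and let $h$ be supported where $e_2/2<\omega^2<e_2$.

Propositions 1 and 2 of [15] give, at each such $\omega$,

$$
\lim_{y\to0}\Gamma(\omega,y,\sqrt y\,\xi)=\pi\varrho\,\frac{D|\xi|^2}{2+D|\xi|^2}.
$$

Spectral averaging gives $\Gamma\le\pi/(\beta\omega^2)$, so dominated convergence applies. Put $k=\sqrt\zeta\,\xi$ and let $\zeta\to0$. Granting those propositions, every limit point of (12) lies within a factor $(1+\beta)/(1-\beta)$ of

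$$
\int 2\bar M\omega\varrho\,h(\omega)^2\,\frac{D'|\xi|^2}{2+D'|\xi|^2}\,d\omega,\qquad D'=\frac{D}{2\bar M\omega}.
$$

This is the value given by a mixture of heat kernels with diffusivities $D'$.

## VI. Conclusion

In any stationary harmonic network, the modulus square of the Hilbert-transform wave function follows the energy correlation function, with a displacement error set by the phonon wavelengths. After a change of clock, the same energy correlation has the scaling limits of the tight-binding walk.

Theorems 1–4 and Eq. (10) are unconditional. Equation (11) and the application of Theorem 4 depend on [15]. We have not removed the factor $\vartheta$ for random masses, and we do not treat anharmonic forces.

## Appendix A: Proof of Theorem 2

### 1. Upper bound

For a chain, $B^T$ has no kernel, so $U$ is unitary. The matrix (5) with $h=1$ is then $e^{-it\mathcal D}$, where

$$
\mathcal D=\begin{pmatrix}0&-iB^T\\ iB&0\end{pmatrix}.
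$$

Moreover, $\psi(t)$ is the upper left block of $e^{-it|\mathcal D|}$. Both exponentials are $t$-Lipschitz functions of the finite-range operator $\mathcal D$. By (1), (3) and Fatou's lemma as $k\to0$, both densities have second moment at most $Ct^2$.

Let $f$ be 1-Lipschitz and $N=\lceil1+t^2\rceil$. Let $f_N$ agree with $f$ on $[-N,N]$ and be constant on each side of this interval. Since $|f-f_N|\le m^2/N$, replacing $f$ by $f_N$ costs $O(1)$. Also ${\rm osc}f_N\le2N$. By (7) with $a=1/N$ and by (9), the remaining difference is at most

$$
(v+2)\int\frac{dg(\omega)}{\omega+1/N}\le C\log(2+t).
$$

### 2. Lower bound

For the clean chain [2,7],

$$
\psi_m(t)=\frac1\pi\int_0^\pi e^{i\phi(\theta)}d\theta,\qquad \phi=2m\theta-2t\sin\theta,
$$

$$
\rho_E(m,t)=J_{2m}^2+\tfrac12J_{2m-1}^2+\tfrac12J_{2m+1}^2 ,
$$

where the Bessel functions have argument $2t$. Both densities are even in $m$.

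Let $r=m-t>0$. Two integrations by parts give

$$
\psi_m=\frac{it}{\pi(m^2-t^2)}+\frac1\pi\int_0^\pi\chi'e^{i\phi}\,d\theta,\qquad 
\chi=\frac{\phi''}{\phi'^3}=\frac{t\sin\theta}{4(m-t\cos\theta)^3}.
$$

The function $\chi$ vanishes at both endpoints. Its critical points solve $2t\cos^2\theta+m\cos\theta-3t=0$. The roots for $\cos\theta$ have product $-3/2$, so there is only one critical point, and $\int|\chi'|=2\max\chi$.

With $z=t(1-\cos\theta)$ we have $\chi\le\sqrt{2tz}/[4(r+z)^3]$. The remainder is therefore at most $\sqrt t\,r^{-5/2}$.

Set $b=t^{1/3}\log t$. Uniformly for $b\log t\le r\le t/\log t$, it follows that

$$
|\psi_m|^2=\frac{1+o(1)}{4\pi^2r^2}.
$$

For the 1-Lipschitz function $f(m)=(|m|-t-b)_+$, summing over this range on both sides gives

$$
\rho_\psi(f)\ge(1+o(1))\,\frac{2}{4\pi^2}\cdot\frac23\log t .
$$

On the other hand, shifting the contour in Bessel's integral gives $|J_l(2t)|\le e^{2t\sinh\alpha-l\alpha}$ for $\alpha>0$. With $\alpha=t^{-1/3}$ this yields

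$$
\rho_E(m,t)\le Ce^{-4(|m|-t)t^{-1/3}},
$$

so $\rho_E(f)\to0$. Both first moments are finite, so $f$ is admissible after truncation. This proves the lower bound.

### 3. Site-by-site difference

Fix $\epsilon>0$ and consider $|m|\le(1-\epsilon)t$. Put $\cos\theta_0=m/t$ and $\Phi_m=2t\sin\theta_0-2m\theta_0-\pi/4$. Stationary phase gives, uniformly and for $j=0,\pm1$,

$$
\psi_m=\frac{e^{-i\Phi_m}}{\sqrt{\pi t\sin\theta_0}}+O(t^{-1}),\qquad 
J_{2m+j}=\frac{\cos(\Phi_m-j\theta_0)}{\sqrt{\pi t\sin\theta_0}}+O(t^{-1}).
$$

Consequently,

$$
\rho_E-\rho_\psi=\frac{\cos^2\theta_0\,\cos2\Phi_m}{\pi t\sin\theta_0}+O(t^{-3/2}).
$$

We have $\partial_m^2\Phi_m=2/(t\sin\theta_0)$. By van der Corput's second-derivative test, $\sum_m e^{2il\Phi_m}=O(\sqrt t)$ on any subinterval, for each fixed integer $l\ne0$. Hence the phases equidistribute, and $|\cos2\Phi_m|$ may be replaced by its mean $2/\pi$.

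The same asymptotics show that the mass of either density outside $|m|\le(1-\epsilon)t$ tends to $1-\frac2\pi\arcsin(1-\epsilon)$. Letting $\epsilon\to0$, the limit is

$$
\frac2\pi\int_{-1}^1\frac{x^2\,dx}{\pi\sqrt{1-x^2}}=\frac1\pi .\qquad ∎
$$

## Appendix B: Proof of Theorem 3

Fix $h$ and $\xi\in\mathbb R^d$, and put $k=\xi/\ell_j$. Since $h$ vanishes near zero, (7) gives $\widehat\rho_E^{\,h}(k,t)=\widehat\rho_\psi^{\,h}(k,t)+O(|k|)$, uniformly in $t$.

Let $\sigma_k(d\omega,d\omega')$ be the measure (2) for $\Omega$, and set $z=t_j(\omega^2-\omega'^2)$. The filter $h(\Omega)$ is a Lipschitz function of $K$. By (3), replacing $h(\omega')$ by $h(\omega)$ under $\sigma_k$ costs $O(|k|)$. Equations (1) and (2) then give

$$
\widehat\rho[h(\Omega)e^{-iut_jK}](k)=\int h(\omega)^2e^{iuz}\,d\sigma_k+o(1), \tag{B1}
$$

$$
\widehat\rho_E^{\,h}(k,ut_j)=\int h(\omega)^2e^{iuz/(\omega+\omega')}\,d\sigma_k+o(1). \tag{B2}
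$$

Assume (i). The integral in (B1) converges to $\int h^2\widehat\mu_{\omega,u}(\xi)\,d\nu$ for $u\ge0$, and it converges for $u<0$ by conjugation. The limit is continuous at $u=0$. By Lévy's continuity theorem, the distributions of $z$ under $h(\omega)^2\sigma_k$ are tight. So for large $R$, the region $|z|>R$ has uniformly small mass.

Choose finitely many smooth real functions $\chi_i$ with $\sum_i\chi_i^2=1$ on the support of $h$, each supported within $\delta$ of a point $\omega_i$ of that support. On $|z|\le R$ we have $|\omega-\omega'|\le R/(t_j\omega)\to0$. In the $i$th piece of (B2) we may therefore replace $\omega+\omega'$ by $2\omega_i$, at a total cost $O(R\delta)+o(1)$ on this region.

The resulting pieces have the form (B1), with filter $h\chi_i$ and time $u/2\omega_i$. By (i), their sum converges to

$$
\sum_i\int h^2\chi_i^2\,\widehat\mu_{\omega,u/2\omega_i}(\xi)\,d\nu(\omega).
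$$

Let $\delta\to0$, using continuity in $u$ and dominated convergence, and then let $R\to\infty$. We obtain

$$
\widehat\rho_E^{\,h}(\xi/\ell_j,ut_j)\to\int h^2\,\widehat\mu_{\omega,u/2\omega}(\xi)\,d\nu(\omega).
$$

This holds for every $\xi$, which proves (ii).

For the converse, use $z'=t_j(\omega-\omega')$. By (B2), statement (ii) makes $z'$ tight. The phase in (B1) is $u(\omega+\omega')z'$, and the same partition argument gives (i). ∎

## Appendix C: Proof of Theorem 4

Call the left side of (12) $\mathcal S$. By (7), replacing $\rho_E^h$ by $\rho_\psi^h$ costs $O(|k|)$. Equation (1) and Plancherel's theorem in time then give

$$
\mathcal S=\frac{\zeta}{2\pi}\int_{\mathbb R}\|P_k-P\|_2^2\,d\omega+O(|k|),\qquad P=h(\Omega)(\Omega-\omega-i\zeta)^{-1}. \tag{C1}
$$

The first term is at most $2\|h\|_\infty^2$.

For $\omega$ in the support of $h$, put $\eta=2\omega\zeta$ and $G=(K-\omega^2-i\eta)^{-1}$. For any $\omega_1\ge0$,

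$$
\left|\frac1{\omega_1-\omega-i\zeta}-\frac{2\omega}{\omega_1^2-\omega^2-i\eta}\right|
=\frac{(\omega_1-\omega)^2}{|\omega_1-\omega-i\zeta|\,|\omega_1^2-\omega^2-i\eta|}\le\frac1\omega .
$$

Also $\|(h(\Omega)-h(\omega))(\Omega-\omega-i\zeta)^{-1}\|\le C/(1+|\omega|)$ for all real $\omega$, because $h$ is Lipschitz and compactly supported and $\Omega$ is bounded. Hence

$$
\|P-2\omega h(\omega)G\|\le \frac{C}{1+|\omega|},
$$

where the second operator is zero off the support of $h$. The triangle inequality for the Hilbert norm in (C1) yields

$$
\mathcal S=\frac{\zeta}{2\pi}\int4\omega^2h(\omega)^2\,\|G_k-G\|_2^2\,d\omega+O(|k|+\sqrt\zeta). \tag{C2}
$$

Write $G=M^{1/2}\mathcal GM^{1/2}$ with $\mathcal G=(H_\omega-i\eta M)^{-1}$, and let $\mathcal J=A-A_k$. We have

$$
\mathcal G_k-\mathcal G=\mathcal G_k\mathcal J\mathcal G,\qquad 
\operatorname{Im}\mathcal G=\eta\,\mathcal G^*M\mathcal G=\eta\,\mathcal GM\mathcal G^* .
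$$

Cyclicity therefore gives

$$
\eta^2\|G_k-G\|_2^2=\tau\big(\mathcal J^*\operatorname{Im}\mathcal G_k\ \mathcal J\operatorname{Im}\mathcal G\big). \tag{C3}
$$

For $\mathcal R=(H_\omega-iy)^{-1}$, the same computation gives

$$
2y\,\Gamma=y^2\|\mathcal R_k-\mathcal R\|_2^2=\tau\big(\mathcal J^*\operatorname{Im}\mathcal R_k\ \mathcal J\operatorname{Im}\mathcal R\big). \tag{C4}
$$

Finally,

$$
(\operatorname{Im}\mathcal G)^{-1}=\eta M+H_\omega(\eta M)^{-1}H_\omega,\qquad 
(\operatorname{Im}\mathcal R)^{-1}=y+H_\omega^2/y .
$$

Choose $y=\bar M\eta$ and $c=\sqrt{M_+/M_-}$, so that $y/c\le\eta M\le cy$. It follows that

$$
c^{-1}\operatorname{Im}\mathcal R\le\operatorname{Im}\mathcal G\le c\operatorname{Im}\mathcal R ,
$$

and the same holds with the subscript $k$. The trace in (C3) is monotone in each of its two positive factors, so it lies between $c^{-2}$ and $c^2$ times (C4). Substituting this into (C2) gives (12). ∎

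## References

1. R. P. Feynman, Int. J. Theor. Phys. **21**, 467 (1982).
2. D. Xiong, F. Thiel and E. Barkai, arXiv:1606.04602.
3. J. S. Briggs and A. Eisfeld, arXiv:1309.1746.
4. T. E. Skinner, arXiv:1302.0754.
5. R. Babbush, D. W. Berry, R. Kothari, R. D. Somma and N. Wiebe, arXiv:2303.13012.
6. L. Zschetzsche, R. Mansuroglu, A. Molnár and N. Schuch, arXiv:2512.03681.
7. A. Kundu and A. Dhar, arXiv:1608.05398.
8. G. Mazzuca, T. Grava, T. Kriecherbauer and K. D. T.-R. McLaughlin, arXiv:2010.09612.
9. L. Harris, J. Lukkarinen, S. Teufel and F. Theil, arXiv:math-ph/0611052.
10. J. Lukkarinen and H. Spohn, arXiv:math-ph/0505075.
11. M. Simoncelli, N. Marzari and F. Mauri, Nat. Phys. **15**, 809 (2019).
12. A. Klein, O. Lenoble and P. Müller, Ann. Math. **166**, 549 (2007).
13. R.-C. Li, SIAM J. Matrix Anal. Appl. **16**, 327 (1995).
14. L. Erdős, M. Salmhofer and H.-T. Yau, Ann. Henri Poincaré **8**, 621 (2007); arXiv:math-ph/0502025.
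15. Y. Gao, arXiv:2612.44282.
16. S. D. Pinski, W. Schirmacher and R. A. Römer, arXiv:1107.5936.
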